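# Exact rates in the mean-field limit of spatially extended Hawkes processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chevallier, Duarte, Löcherbach and Ost proved that the empirical measure of a spatially extended Hawkes network of $N$ neurons is within $C(N^{-1/2}+W_2(\mu^N,\rho))$ of its neural-field limit. We show, under weaker hypotheses, that the exact order is $N^{-1/2}+W_1(\mu^N,\rho)$. For bounded weights and $C^{1,1}$ firing rates, we then show that the joint law of any $k$ spike trains is within $Ck/N$ of the Poisson limit in total variation. This requires neither exchangeability nor spatial regularity. For i.i.d. positions we identify the leading constant, and prove that the order $k/N$ is exact whenever the linearised interaction is nonzero.

## 1. The model and previous results

Fix $T>0$ and a standard Borel space $\mathcal X$. Throughout, $f:\mathbb R\to[0,\infty)$ is Lipschitz, $h\in L^2[0,T]$, the input $u_0:[0,T]\times\mathcal X\to\mathbb R$ is bounded and measurable, and $w:\mathcal X^2\to\mathbb R$ is measurable.

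We identify a spike train $\eta$ with a counting measure on $[0,T]$ and write $(h*\eta)(t)=\int_{[0,t)}h(t-s)\eta(ds)$. Let $\Pi_1,\dots,\Pi_N$ be independent unit Poisson measures on $[0,T]\times\mathbb R_+$, independent of the positions $X_1,\dots,X_N$. *Thinning* $\Pi_i$ with a predictable intensity $\ell$ means keeping the times $t$ of the atoms $(t,z)$ with $z\le\ell(t)$.

In the network, $Z_i$ is obtained by thinning $\Pi_i$ with $f(U(t,X_i))$, where
$$U(t,x)=u_0(t,x)+\frac1N\sum_{j=1}^Nw(X_j,x)\,(h*Z_j)(t).$$
This system is well posed (see [DFH], or Lemma 6(c) below). For a probability measure $\rho$ on $\mathcal X$, the neural field equation is
$$u(t,x)=u_0(t,x)+\int w(y,x)\,(h*\lambda(\cdot,y))(t)\,\rho(dy),\qquad\lambda=f(u).\tag{1}$$
If $\sup_x\int|w(y,x)|\rho(dy)<\infty$, it has a unique bounded solution, by contraction in the norm $\sup_{t,x}e^{-\theta t}|\cdot|$ with $\theta$ large.

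Put $Y_i=(X_i,Z_i)$, $\hat P_N=N^{-1}\sum_i\delta_{Y_i}$ and $\mu^N=N^{-1}\sum_i\delta_{X_i}$. Let $\mathrm{Poi}(m)$ be the law of the Poisson process with intensity $m$. The limit law is
$$P(dx,d\eta)=\rho(dx)\,\mathrm{Poi}(\lambda(\cdot,x))(d\eta).$$
For fixed positions in $\mathbb R^d$, the error is measured in [CDLO] by
$$d_{KR}(\hat P_N,P)=\sup_g\mathbb E|\langle g,\hat P_N-P\rangle|.$$
Here $g$ is 1-Lipschitz for $|x-x'|+d_S(\eta,\eta')$, and $d_S$ is the complete Skorokhod metric on counting paths.

**Previous results.** Theorems 1 and 2 of [CDLO] assume that $h$ is exponential and that $\rho$ has an exponential moment. They give
$$d_{KR}(\hat P_N,P)\le C\big(N^{-1/2}+W_2(\mu^N,\rho)\big).$$
The resulting rates are $N^{-1/(d+4)+\epsilon}$ almost surely for i.i.d. positions, and $N^{-1/(d\vee2)+\epsilon}$ for well-chosen deterministic positions. The quantization step was refined in [Ch].

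Agathe-Nerine [AN] treats $h\in L^2$ and random graphs, with quenched results that have no rate. Central limit theorems were proved in [CO] and [HS], and long-time stability results in [LP]. For individual neurons, the thinning coupling has error of order $N^{-1/2}$ ([DFH], and the annealed remark in [AN]). For $k$ neurons this gives $Ck/\sqrt N$ in total variation. A bound on the relative entropy of the whole network, when available, gives $C\sqrt{k/N}$.

For *diffusions*, the sharp rate $k/N$ was discovered by Lacker [La] using an entropy hierarchy. It was extended to non-exchangeable systems in [LYZ] and to smooth nonlinear interactions in [AL], and higher-order expansions appear in [HR]. An explicit leading constant for the static Curie–Weiss model is given in [JLT]. These results do not cover Hawkes networks, for which I know of no earlier bound of order $k/N$.

## 2. Results

### The empirical measure

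**Hypothesis (L).** The space is $\mathcal X=\mathbb R^d$ and $\int|x|\rho(dx)<\infty$. The input $u_0(t,\cdot)$ is Lipschitz, uniformly in $t$. The weight $w$ is Lipschitz, and $w(0,\cdot)$ and $w(\cdot,0)$ are bounded.

The hypotheses of [CDLO] imply (L).

**Theorem 1.** *Assume (L). Consider arbitrary deterministic positions, and put $W=W_1(\mu^N,\rho)$.*

*(a) For each $W_0$ there is a constant $C$ such that, for all $N$ and all configurations with $W\le W_0$,*
$$d_{KR}(\hat P_N,P)\le C\,(N^{-1/2}+W).$$
*If $w$ is bounded, no restriction on $W$ is needed.*

*(b) If $\int_0^T\!\int\lambda\,d\rho\,dt>0$, there are $c>0$ and $N_0$ such that, for all $N\ge N_0$ and all configurations,*
$$d_{KR}(\hat P_N,P)\ge c\,(N^{-1/2}+W).$$

**Corollary 2.** *Assume also that $\rho$ has a finite moment of some order $q>2$.*

*(a) For i.i.d. positions with law $\rho$, almost surely,*
$$d_{KR}(\hat P_N,P)=\begin{cases}O\big(\sqrt{\log\log N/N}\big),&d=1,\\ O\big(\sqrt{\log N/N}\big),&d=2,\\ O(N^{-1/d}),&d\ge3.\end{cases}$$

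*(b) There are deterministic configurations with $d_{KR}(\hat P_N,P)=O(N^{-1/(d\vee2)})$.*

*If $\rho$ is uniform on a cube and $\lambda$ is not a.e. zero, none of these $O$'s can be replaced by $o$.*

### The law of $k$ neurons

**Hypothesis (M).** The weight $w$ is bounded. The positions are independent, with arbitrary laws $\rho_1,\dots,\rho_N$, and $\rho=N^{-1}\sum_i\rho_i$.

This covers i.i.d. positions, and every deterministic configuration (with $\rho=\mu^N$). With $\mathcal X=\{1,\dots,N\}$, it covers every bounded weight matrix.

Write $P_i^m(dx,d\eta)=\rho_i(dx)\,\mathrm{Poi}(m(\cdot,x))(d\eta)$ and $Y_J=(Y_i)_{i\in J}$. We use the convention $d_{TV}(\nu,\nu')=\sup_A|\nu(A)-\nu'(A)|$.

**Theorem 3.** *Assume (M), and let $J\subset\{1,\dots,N\}$ be any set of $k$ neurons.*

*(a) If $\sqrt f$ is Lipschitz, then with $m(t,x)=\mathbb Ef(U(t,x))$,*
$$d_{TV}\Big(\mathrm{Law}(Y_J),\bigotimes_{i\in J}P_i^m\Big)\le C\,\frac kN.$$

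*(b) If $f'$ is Lipschitz, the same bound holds with $m=\lambda$.*

*The constant depends only on $T,f,h,\|w\|_\infty$ and $\|u_0\|_\infty$.*

Part (a) applies to every Lipschitz $f$ with $\inf f>0$. The hypothesis of (b) implies that of (a), because $f\ge0$ forces $f'^2\le2\,\mathrm{Lip}(f')f$. Section 5 shows that neither hypothesis can be dropped.

Taking $k=1,2$ in (b) gives dimension-free estimates for every measurable $g$ with $|g|\le1$:
$$|\mathbb E\langle g,\hat P_N-P\rangle|\le C/N,\qquad\mathbb E\langle g,\hat P_N-P\rangle^2\le C/N.$$
Here the expectation includes the positions.

### The leading constant

Suppose that the positions are i.i.d. and $f>0$, and put $\gamma=f'(u)/f(u)$. For $y=(x,\eta)$ and $y'=(x',\eta')$, define
$$\xi(t,x;y')=w(x',x)(h*\eta')(t)-(u-u_0)(t,x),$$
$$A(y,y')=\int_0^T\gamma(t,x)\,\xi(t,x;y')\,\big(\eta(dt)-\lambda(t,x)dt\big).$$
We identify kernels with integral operators on $L^2(P)$.

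**Theorem 4.** *Assume that the positions are i.i.d. with law $\rho$, that $w$ and $h$ are bounded, that $f>0$, and that $f'$ is Lipschitz. Then $I-A$ is invertible, and*
$$K=(I-A)^{-1}(I-A^*)^{-1}-I$$
*is Hilbert–Schmidt. The law $P_{N,k}$ of $(Y_1,\dots,Y_k)$ satisfies, for $1\le k\le N$,*
$$\Big\|\frac{dP_{N,k}}{dP^{\otimes k}}-1-\frac1N\sum_{i<j\le k}K(y_i,y_j)\Big\|_{L^1(P^{\otimes k})}\le C\,\frac kN\Big(k^{-1/4}+(k/N)^{1/4}\Big).\tag{2}$$
*Let $\kappa_n$ be the eigenvalues of $K$, and let $G_n$ be independent standard Gaussians. As $k\to\infty$ with $k/N\to0$,*
$$d_{TV}(P_{N,k},P^{\otimes k})=(c_*+o(1))\,\frac kN,\qquad c_*=\frac14\,\mathbb E\Big|\sum_n\kappa_n(G_n^2-1)\Big|.\tag{3}$$
*The constant $c_*$ is positive unless $f'(u(t,x))\,w(z,x)\,h(t-s)=0$ for a.e. $s<t$ and $\rho^{\otimes2}$-a.e. $(x,z)$. When $c_*>0$, there are $c>0$ and $k_0$ such that*
$$c\,k/N\le d_{TV}(P_{N,k},P^{\otimes k})\le C\,k/N\qquad(k_0\le k\le N).$$

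Theorem 1(a) refines the coupling argument of [DFH, CDLO]. The main new results are Theorem 1(b) and Theorems 3 and 4. The last two use a cavity argument, an idea from statistical physics, in place of an entropy hierarchy.

**Conventions.** Constants $C$ may change from line to line and never depend on $N$, $J$ or the configuration. We use Gronwall's lemma in the following form. If $e,b,\phi\ge0$ are integrable on $[0,T]$ and $e\le b+\phi*e$, then
$$\int_0^te\le C_\phi\int_0^tb\quad(t\le T),\qquad\sup e\le C_\phi\sup b.$$
This follows from $\sum_{n\ge1}\phi^{*n}\in L^1[0,T]$.

## 3. Proofs of Theorem 1 and Corollary 2

### The upper bound

Hypothesis (L) gives $|w(y,x)|\le a(x)\wedge a(y)$ with $a(x)=C(1+|x|)\ge1$. If $w$ is bounded, take $a$ constant instead. In both cases $\int a\,d\mu^N\le C$ for the configurations considered. Equation (1) shows that $u$ and $\lambda$ are bounded and Lipschitz in $x$, uniformly in $t$.

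Write $x_i$ for the positions, and obtain $\bar Z_i$ by thinning $\Pi_i$ with $\lambda(\cdot,x_i)$. Then
$$\begin{aligned}(U-u)(\cdot,x)={}&\frac1N\sum_jw(x_j,x)\,h*(Z_j-\bar Z_j)+\frac1N\sum_jw(x_j,x)\,h*\big(\bar Z_j-\lambda(\cdot,x_j)\big)\\&+\int w(y,x)\,h*\lambda(\cdot,y)\,(\mu^N-\rho)(dy).\end{aligned}$$
Put $e(t)=N^{-1}\sum_i\mathbb E|U-u|(t,x_i)$ and $\ell_N(t)=\int\lambda(t,y)\mu^N(dy)$. The expected absolute values of the three terms are at most
$$Ca(x)\,|h|*e,\qquad a(x)N^{-1/2}(h^2*\ell_N)^{1/2},\qquad Ca(x)W.$$
The second bound is a variance computation. The third holds because the integrand is $Ca(x)$-Lipschitz in $y$.

Average over $x=x_i$ and apply Gronwall's lemma. The mean number of unmatched spikes then satisfies
$$\Delta(t):=\frac1N\sum_i\mathbb E|Z_i-\bar Z_i|([0,t])\le C\int_0^te\le\frac C{\sqrt N}\int_0^t(h^2*\ell_N)^{1/2}+CW.\tag{4}$$

Let $g$ be 1-Lipschitz. We have $d_S(\eta,\eta')\le|\eta-\eta'|([0,T])$, so replacing each $Z_i$ by $\bar Z_i$ in $\langle g,\hat P_N\rangle$ costs at most $\Delta(T)$. The variables $g(x_i,\bar Z_i)$ are independent, with variances at most $\mathbb E\bar Z_i([0,T])^2\le C$. Replacing them by their means therefore costs $CN^{-1/2}$.

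Finally, $x\mapsto\int g(x,\cdot)\,d\mathrm{Poi}(\lambda(\cdot,x))$ is $C$-Lipschitz, by thinning a common Poisson measure. So replacing $\mu^N$ by $\rho$ costs $CW$. This proves (a).

### The lower bound

Test functions of $x$ alone give $d_{KR}\ge W$. It remains to find $\delta\in(0,1]$ such that $d_{KR}\ge cN^{-1/2}$ whenever $W\le\delta N^{-1/2}$ and $N$ is large. We look just after the onset of activity, when the feedback is too weak to cancel the Poisson noise.

Put $\ell(t)=\int\lambda(t,y)\rho(dy)$ and $t_0=\sup\{t:\int_0^t\ell=0\}<T$. For $0<\epsilon<T-t_0$, let $t_2=t_0+\epsilon$ and $\theta=\int_0^{t_2}\ell>0$. Choose $t_1<t_2$ with $\int_0^{t_1}\ell=\theta/2$.

We have $|\ell_N-\ell|\le CW$, and $h^2*\ell$ vanishes on $[0,t_0]$. So (4) and Cauchy–Schwarz give
$$\Delta(t_2)\le C_1\big(\sqrt{\epsilon\theta}+\sqrt\delta\big)N^{-1/2},$$
where $C_1$ does not depend on $\epsilon$ or $\delta$.

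Let $\varphi$ equal 1 on $[0,t_1]$, equal 0 on $[t_2,\infty]$, and be linear in between. Let $g(\eta)$ be $\varphi$ evaluated at the first spike time of $\eta$. If $d_S(\eta,\eta')<r<1$, the two integer-valued paths agree after a time change that moves points by at most $T(e^r-1)$. Since also $0\le g\le1$, the function $g$ is Lipschitz. It depends only on the spikes in $[0,t_2]$.

With $c_0=e^{-2T\|\lambda\|_\infty}$,
$$\operatorname{Var}g(\bar Z_i)\ge\mathbb P(g(\bar Z_i)=1)\,\mathbb P(g(\bar Z_i)=0)\ge c_0\int_0^{t_1}\lambda(t,x_i)\,dt.$$
Hence, for large $N$, the sum $\Sigma=\sum_ig(\bar Z_i)$ has variance $\sigma^2\ge c_0N\theta/4\ge1$. Its fourth central moment is at most $3\sigma^4+\sigma^2\le4\sigma^4$.

Hölder's inequality gives $\mathbb E|\Sigma-\mathbb E\Sigma|\ge\sigma/2$, so $\mathbb E|\Sigma-b|\ge\sigma/4$ for every constant $b$. Therefore
$$\mathbb E|\langle g,\hat P_N-P\rangle|\ge\frac\sigma{4N}-\Delta(t_2)\ge\Big(\tfrac18\sqrt{c_0\theta}-C_1\sqrt{\epsilon\theta}-C_1\sqrt\delta\Big)N^{-1/2}.$$
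Choose first $\epsilon$ and then $\delta$ so that the bracket is positive. Dividing by $\mathrm{Lip}(g)$ proves (b). ∎

### Proof of Corollary 2

Only estimates on $W$ are needed, and these are of a standard kind.

(a) Put $s_1(n)=n^{-1/2}$, $s_2(n)=\sqrt{\log(2n)/n}$, and $s_d(n)=n^{-1/d}$ for $d\ge3$. For every law on the unit cube, the empirical measure of $n$ samples has expected $W_1$ error at most $C_ds_d(n)$ [BL].

Split $\mathbb R^d$ into the unit ball and the shells $\{2^{j-1}<|x|\le2^j\}$. The $j$-th piece has mass $p_j\le C2^{-qj}$ and contains $N_j$ sample points. Conditioning on the $N_j$, and using that $\sqrt n\,s_d(n)$ is nondecreasing, we get
$$\mathbb EW\le C\sum_j2^j\Big(\frac{\mathbb E[N_js_d(N_j)]}N+\mathbb E\Big|\frac{N_j}N-p_j\Big|\Big)\le Cs_d(N)\sum_j2^j\sqrt{p_j}\le Cs_d(N).$$

Now $NW=\|S_N\|$, where $S_N=\sum_{i\le N}(\delta_{X_i}-\rho)$. This is a sum of centred i.i.d. vectors with finite $q$-th moment in the separable Banach space defined by the Kantorovich–Rubinstein norm. The Fuk–Nagaev inequality [EL, Theorem 4 of the arXiv version] gives
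$$\mathbb P\Big(\max_{n\le N}\|S_n\|\ge2\mathbb E\|S_N\|+t\Big)\le e^{-t^2/(CN)}+CNt^{-q}.$$
Take $N=2^j$ and $t=C'\sqrt{N\log\log N}$ with $C'$ large. Borel–Cantelli yields $W=O\big(s_d(N)+\sqrt{\log\log N/N}\big)$ almost surely.

(b) We use the greedy construction of [CDLO, Ch] with a varying radius. Start from $\rho$, and suppose that a measure $\nu\le\rho$ of mass $n/N$ remains, where $n\ge2$.

By Markov's inequality, at least half of this mass lies in a cube of side $C(N/n)^{1/q}$. Split that cube into $\lfloor(n/2)^{1/d}\rfloor^d$ equal cubes. One of them has mass at least $1/N$. Place a neuron in it, and transport mass $1/N$ from that cube to the neuron.

When $n=1$, send the remaining mass to a neuron at the origin. With $d'=d\vee2$, the total cost is at most
$$\frac CN\sum_{n=2}^N(N/n)^{1/q}n^{-1/d'}+CN^{-1+1/q}\le CN^{-1/d'},$$
because $1/q+1/d'<1$.

For sharpness, let $\rho$ be uniform on a cube. A volume bound gives $W\ge cN^{-1/d}$ for every configuration. Together with Theorem 1(b), this settles (b) and the case $d\ge3$ of (a). The case $d=2$ follows from the lower bound of [AKT]. The case $d=1$ follows from the law of the iterated logarithm for $\sum_iX_i$. ∎

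## 4. Poisson approximation and cavity fields

### Poisson approximation

In the next lemma, processes live on $J\times[0,T]$, and integrals include the sum over $J$. For a random intensity $\Lambda$, let $\mathrm{Cox}(\Lambda)$ be the mixture $\mathbb E[\mathrm{Poi}(\Lambda)]$.

**Lemma 5.** *Let $m,m'\ge0$ be deterministic and integrable.*

*(i) $d_{TV}(\mathrm{Poi}(m),\mathrm{Poi}(m'))\le\int|m-m'|$.*

*(ii) If $Z$ is obtained by thinning with a predictable intensity $\ell$, then*
$$d_{TV}(\mathrm{Law}(Z),\mathrm{Poi}(m))\le5\Big(\mathbb E\int(\sqrt\ell-\sqrt m)^2\Big)^{1/2}.$$

*(iii) If $\mathbb E\int\Lambda<\infty$, then*
$$d_{TV}(\mathrm{Cox}(\Lambda),\mathrm{Poi}(\mathbb E\Lambda))\le14\,\mathbb E\int(\sqrt\Lambda-\sqrt m)^2.$$

Part (ii) is a form of the Hellinger bound of [KLS]. Part (iii) is a process version of the classical mixed-Poisson estimate [BHJ]. The absence of a square root in (iii) is what produces the rate $k/N$.

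*Proof.* (i) Thin the same Poisson measure with $m$ and with $m'$.

(ii) Let $H=\mathbb E\int(\sqrt\ell-\sqrt m)^2$, and obtain $Z'$ by thinning with $\ell'=\ell\wedge4m$. Pointwise,
$$\ell-\ell'\le4(\sqrt\ell-\sqrt m)^2,\qquad(\ell'-m)^2\le9m(\sqrt\ell-\sqrt m)^2.$$
The first inequality gives $\mathbb P(Z\ne Z')\le\min(1,4H)\le2\sqrt H$.

In its own filtration, $Z'$ has intensity $\hat\ell$, the predictable projection of $\ell'$. By the likelihood formula for point processes [Ja], its relative entropy with respect to $\mathrm{Poi}(m)$ is
$$\mathbb E\int_{m>0}\Big(\hat\ell\log\frac{\hat\ell}m-\hat\ell+m\Big)\le\mathbb E\int_{m>0}\frac{(\hat\ell-m)^2}m\le9H.$$
The last step uses Jensen's inequality. Pinsker's inequality completes the proof.

(iii) First let $\psi\ge-1$ be deterministic, with $s^2=\int\psi^2m<\infty$. The density of $\mathrm{Poi}((1+\psi)m)$ with respect to $\mathrm{Poi}(m)$ is
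$$L_\psi(\eta)=e^{-\int\psi m}\prod_{t\in\eta}(1+\psi(t))=:1+\int\psi\,d(\eta-m)+r_\psi(\eta).$$
Under $\mathrm{Poi}(m)$ we have $\mathbb EL_\psi^2=e^{s^2}$ and $\mathbb E[L_\psi\int\psi\,d(\eta-m)]=s^2$. Hence $\mathbb Er_\psi^2=e^{s^2}-1-s^2$, which is at most $s^4$ if $s\le1$. Also $\mathbb E|r_\psi|\le2+s$ for every $s$. So $\mathbb E|r_\psi|\le3s^2$ in all cases.

Now put $\zeta=\sqrt\Lambda-\sqrt m$, $H=\mathbb E\int\zeta^2$, and
$$\Lambda'=(\Lambda-\zeta^2)_+=(m+2\sqrt m\,\zeta)_+.$$
By (i), replacing $\Lambda$ by $\Lambda'$ changes each of the two laws by at most $H$.

We can write $\Lambda'=(1+\psi)m$ with $\psi\ge-1$ and $\psi^2m\le4\zeta^2$. The linear terms in the densities of $\mathrm{Cox}(\Lambda')$ and $\mathrm{Poi}(\mathbb E\Lambda')$ coincide. These densities therefore differ by $\mathbb E_\psi[r_\psi]-r_{\mathbb E\psi}$, whose $L^1$ norm is at most $24H$. The total variation distance is thus at most $2H+12H$. ∎

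### Stability of fields

Assume (M) from now on. The filtration is generated by the $\Pi_i$, with all positions known at time 0. A *field* is a predictable process $F(t,x)$, jointly measurable in $x$. Put
$$\|F\|_p=\sup_{t\le T}\ \sup_\chi\ \big(\mathbb E|F(t,\chi)|^p\big)^{1/p},$$
where $\chi$ ranges over the points of $\mathcal X$ **and** over the random positions $X_1,\dots,X_N$.

Obtain $Z_j[F]$ by thinning $\Pi_j$ with $f(F(t,X_j))$. Put $\bar Z_j=Z_j[u]$ and $\bar Y_j=(X_j,\bar Z_j)$. For $S\subset\{1,\dots,N\}$, define
$$\Gamma_S(F)(\cdot,x)=\frac1N\sum_{j\in S}\Big[w(X_j,x)\,h*Z_j[F]-\int w(y,x)\,h*\lambda(\cdot,y)\,\rho_j(dy)\Big].$$
The network equation is then $U=u+\Gamma_{\{1,\dots,N\}}(U)$.

**Lemma 6.** *Let $p\ge2$ and $h\in L^p$.*

*(a) $\|\Gamma_S(u)\|_p\le C\sqrt{|S|}/N$.*

*(b) $\|\Gamma_S(F)-\Gamma_S(G)\|_p\le C(|S|\,\|F-G\|_p+1)/N$.*

*(c) If $\|F_0\|_p<\infty$, the equation $F=F_0+\Gamma_S(F)$ has a unique solution. If also $G=G_0+\Gamma_S(G)$ with $\|G_0\|_p<\infty$, then*
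$$\|F-G\|_p\le C(\|F_0-G_0\|_p+1/N).$$

*Proof.* Let $D$ be a counting process with intensity $\ell$, driven by the $\Pi_i$. Kunita's inequality [Ap, Theorem 4.4.23] states that, for predictable $H$,
$$\mathbb E\sup_t\Big|\int_0^tH\,(dD-\ell\,ds)\Big|^p\le C_p\,\mathbb E\Big[\Big(\int H^2\ell\Big)^{p/2}+\int|H|^p\ell\Big].$$
Together with Hölder's inequality, it gives
$$\mathbb E\big[(|h|*D)(t)^p\big]\le C\int_0^t|h(t-s)|^p\big(1+\mathbb E\ell(s)^p\big)ds.\tag{5}$$

(a) By (5), the summands have bounded $p$-th moments. Given $\chi$, they are independent and centred, apart from the term $j=i$ when $\chi=X_i$. Apply the Marcinkiewicz–Zygmund inequality.

(b) Let $D=\sum_{j\in S}|Z_j[F]-Z_j[G]|$ count the unmatched spikes, and put $e(t)=\max_j\mathbb E|F-G|^p(t,X_j)$. The intensity of $D$ satisfies $\mathbb E\ell^p\le C|S|^pe$. So (5) gives
$$\mathbb E|\Gamma_S(F)-\Gamma_S(G)|^p(t,\chi)\le CN^{-p}+C(|S|/N)^p\,(|h|^p*e)(t),\tag{6}$$
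which implies (b).

(c) The solution is constructed uniquely, spike by spike, up to a possible explosion time. Let $\tau_n$ be the $n$-th jump time of $D$, and put
$$e_n(t)=\max_j\mathbb E\big[|F-G|^p(t,X_j)\mathbf 1_{t\le\tau_n}\big].$$
This function is integrable because $h\in L^p$. The stopped version of (6) gives
$$e_n\le C(\|F_0-G_0\|_p^p+N^{-p})+C|h|^p*e_n.$$
By Gronwall's lemma, $\sup e_n\le C(\|F_0-G_0\|_p^p+N^{-p})$ for all $n$.

For $G=u$ and $G_0=u-\Gamma_S(u)$, this bounds $\mathbb ED([0,\tau_n\wedge T])$ uniformly in $n$, so there is no explosion. For general $G$, let $n\to\infty$ and insert the resulting bound on $e$ into (6). ∎

### Cavity fields

Define $U^J$ by
$$U^J=u+\Gamma_{J^c}(U^J).$$
This is the network in which the outputs of the neurons in $J$ are replaced by their mean-field values. It is independent of $(X_i,\Pi_i)_{i\in J}$, and $U^\emptyset=U$. Put $m^J(t,x)=\mathbb Ef(U^J(t,x))$.

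**Lemma 7.** *If $p\ge2$, $h\in L^p$ and $S\subset J^c$, then*
$$\|U^J-u\|_p\le CN^{-1/2},\qquad\|U^J-U^{J\cup S}\|_p\le C\sqrt{|S|}/N.\tag{7}$$
*If $f'$ is Lipschitz, then*
$$\sup_{t,x}\big(|\mathbb EU^J-u|+|m^J-\lambda|\big)\le C/N.\tag{8}$$

*Proof.* Write $u=(u-\Gamma_{J^c}(u))+\Gamma_{J^c}(u)$. Lemma 6(a,c) gives the first bound in (7). For $S\ne\emptyset$, Lemma 6(a,b) then gives $\|\Gamma_S(U^J)\|_p\le C\sqrt{|S|}/N$. The second bound follows from Lemma 6(c), since
$$U^J=\big(u+\Gamma_S(U^J)\big)+\Gamma_{(J\cup S)^c}(U^J).$$

For $j\notin J$, the field $U^{J\cup\{j\}}$ is independent of $X_j$ and within $C/N$ of $U^J$. Hence, uniformly in $j,s,x$,
$$\mathbb E\big[w(X_j,x)f(U^J(s,X_j))\big]=\int w(y,x)\,m^J(s,y)\,\rho_j(dy)+O(1/N).$$
Put $\beta(s)=\int|m^J-\lambda|(s,y)\rho(dy)$. Taking expectations in the equation for $U^J$ gives
$$|\mathbb EU^J-u|\le C|h|*\beta+C/N.$$
Taylor's formula and (7) give $|m^J-f(\mathbb EU^J)|\le C\operatorname{Var}U^J\le C/N$. Thus $|m^J-\lambda|\le C|h|*\beta+C/N$ as well. Integrating against $\rho$ and applying Gronwall's lemma gives $\beta\le C/N$, and (8) follows. ∎

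## 5. Proof of Theorem 3

Put $\Lambda_i(t)=f(U^J(t,X_i))$ for $i\in J$, and let
$$\mathcal G=\sigma\big(X_1,\dots,X_N,\ (\Pi_j)_{j\notin J}\big).$$

**Step 1: remove the feedback from $J$.** Given $\mathcal G$, the intensity $\Lambda$ is deterministic. The family $(Z_i)_{i\in J}$ is still obtained by thinning independent Poisson measures, with predictable intensities $f(U(t,X_i))$.

By Lemma 5(ii), Jensen's inequality and (7), replacing its conditional law by $\mathrm{Poi}(\Lambda)$ changes $\mathrm{Law}(Y_J)$ by at most
$$C\sqrt k\,\|U-U^J\|_2\le Ck/N.$$

**Step 2: average over the other neurons.** Now condition only on $X_i=x_i$ for $i\in J$. This does not change the law of $U^J$. The process obtained in Step 1 is therefore a Cox process with mean intensities $m^J(\cdot,x_i)$.

Apply Lemma 5(iii) with reference intensities $\lambda(\cdot,x_i)$. Replacing the law from Step 1 by $\bigotimes_{i\in J}P_i^{m^J}$ costs at most
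$$Ck\,\|U^J-u\|_2^2\le Ck/N.$$

**Step 3: identify the mean.** For (a), the triangle inequality in $L^2$ gives
$$|\sqrt{m^J}-\sqrt m|\le\big\|\sqrt{f(U^J)}-\sqrt{f(U)}\big\|_2\le C\sqrt k/N.$$
By Lemma 5(ii), replacing $m^J$ by $m$ costs $Ck/N$. For (b), replacing $m^J$ by $\lambda$ costs $Ck/N$, by (8) and Lemma 5(i). ∎

**Remark (deterministic positions and the continuum field).** Assume (L), with $w$ bounded and $f'$ Lipschitz. By Gronwall's lemma, the solutions of (1) for $\mu^N$ and for $\rho$ differ uniformly by at most $CW_1(\mu^N,\rho)$. So Theorem 3(b) and Lemma 5(ii) give, with $\lambda$ the solution for $\rho$,
$$d_{TV}\Big(\mathrm{Law}(Z_J),\bigotimes_{i\in J}\mathrm{Poi}(\lambda(\cdot,x_i))\Big)\le C\Big(\frac kN+\sqrt k\,W_1(\mu^N,\rho)\Big).$$
On the regular grid of $[0,1]$ this is $O(k/N)$.

**The hypotheses on $f$ cannot be dropped.** Put half of the neurons at each point of $\mathcal X=\{1,2\}$. Take $h\equiv1$, $w(1,2)=2$, and all other weights zero. Choose a constant input at site 1 that gives firing rate 1, and let $u_0(t,2)=-t$.

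Then $u(t,2)=0$, and $U(t,2)=2\mathcal N(t-)/N-t$, where $\mathcal N$ is a Poisson process of rate $N/2$. Put $\Theta_N=\int_0^TU(t,2)_+dt$. The variables $\sqrt N\,\Theta_N$ are bounded in $L^2$. By Donsker's theorem they converge in law to a nonconstant $\Theta\ge0$.

- Let $f(v)=v_+$, and take two disjoint groups of $\lfloor\sqrt N\rfloor$ neurons at site 2. The events that each group stays silent have covariance tending to $\operatorname{Var}(e^{-\Theta})>0$. The joint law thus stays away from every product law although $k/N\to0$. So the conclusion of (a) fails for general Lipschitz $f$.
- Let $f(v)=1+v_+$, so that (a) applies. A neuron at site 2 is silent with probability $e^{-T}\mathbb Ee^{-\Theta_N}$. This differs from its limit by order $N^{-1/2}$, so the conclusion of (b) fails.

## 6. Proof of Theorem 4

The combination of Girsanov densities and U-statistics goes back to [Sz, ST], where it is applied to the whole system. We change measure only for the $k$ observed neurons, as in the partial Girsanov transforms of [JTT].

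Put $J=\{1,\dots,k\}$, $\alpha=k/N$ and $\varepsilon=k^{-1/4}+\alpha^{1/4}$. Note that $\sqrt k/N\le\varepsilon\alpha$. Since $h$ is bounded, Lemmas 6 and 7 hold for every $p$. Since $u$ is bounded and $f>0$, the intensity $\lambda$ is bounded below and $\gamma$ is bounded. For $y=(x,\eta)$, put $n(y)=1+\eta([0,T])$.

### Step 1: the operators

For bounded measurable $F$ on $[0,T]\times\mathcal X$ and $\phi\in L^2(P)$, define
$$\begin{aligned}\mathcal AF(t,x)&=\int\rho(dz)\,w(z,x)\int_0^th(t-s)f'(u(s,z))F(s,z)\,ds,\\ \mathcal SF(x,\eta)&=\int_0^T(\gamma F)(t,x)\,\big(\eta(dt)-\lambda(t,x)dt\big),\\ \Xi\phi(t,x)&=\int\xi(t,x;y)\phi(y)\,P(dy).\end{aligned}$$
Then $A=\mathcal S\Xi$. The covariance formula for Poisson integrals and the identity $\gamma\lambda=f'(u)$ give $\Xi\mathcal S=\mathcal A$.

In the supremum norm, $\|\mathcal A^j\|\le C^j/j!$. Since $A^{j+1}=\mathcal S\mathcal A^j\Xi$, the operator $A$ has spectral radius zero.

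Define the response function and the associated kernel by
$$R(\cdot\,;y)=\sum_{j\ge0}\mathcal A^j\xi(\cdot\,;y),\qquad B(y,y')=\mathcal S[R(\cdot\,;y')](y).$$
The function $R(t,x;y)$ is bounded by $Cn(y)$, is centred in $y$ under $P$, and involves only spikes before time $t$. The kernel $B$ is bounded by $Cn(y)n(y')$ and is centred in each variable.

As operators, $I+B=(I-A)^{-1}$. Thus
$$K=B+B^*+BB^*$$
is a symmetric, square-integrable kernel that is centred in each variable.

Suppose $K=0$. Then $I-A$ is unitary, so $A$ is normal. Having spectral radius zero, $A$ vanishes. On the other hand, the Poisson isometry gives
$$\|A\|_{HS}^2\ge\int\!\!\int\!\!\int_{0<s<t<T}\frac{f'(u(t,x))^2}{\lambda(t,x)}\,w(z,x)^2h(t-s)^2\lambda(s,z)\,ds\,dt\,\rho(dz)\rho(dx).$$
Since $c_*>0$ whenever $K\ne0$, this proves the stated criterion for $c_*>0$.

### Step 2: linear response

Let $V$ be the field obtained by forcing the neurons in $J$ to emit the trains $\bar Z_i$:
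$$V=u+\Gamma_J(u)+\Gamma_{J^c}(V).$$
Lemmas 6 and 7 give $\|V-U^J\|_p\le C\sqrt k/N$ and $\|V-u\|_p\le CN^{-1/2}$.

Put $R_S=N^{-1}\sum_{l\in S}R(\cdot\,;\bar Y_l)$. Then $R_S=\Gamma_S(u)+\mathcal AR_S$. As in Lemma 6(a), $\|R_S\|_p\le C\sqrt{|S|}/N$.

**Claim.** *If $\|F-u\|_4\le CN^{-1/2}$, then*
$$\|\Gamma_{J^c}(F+R_S)-\Gamma_{J^c}(F)-\mathcal AR_S\|_2\le C\big(|S|^{1/4}+\alpha|S|^{1/2}\big)/N.\tag{9}$$

*Proof.* We may assume $S\neq\emptyset$. Evaluate at $(t,\chi)$, and split the difference of the two $\Gamma$'s into a martingale part and a compensator. The martingale part has second moment at most $C\|R_S\|_2/N\le C\sqrt{|S|}/N^2$. The compensator is
$$\frac1N\sum_{j\notin J}w(X_j,\chi)\int_0^th(t-s)\,[f(F+R_S)-f(F)](s,X_j)\,ds.$$
Replacing the bracket by $f'(u)R_S$ costs at most $C\|R_S\|_4(\|F-u\|_4+\|R_S\|_4)\le C/N$ in $L^2$. Adding the indices $j\in J$ then costs at most $C\alpha\|R_S\|_2$.

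After subtracting $\mathcal AR_S(t,\chi)$, we are left with $N^{-2}\sum_{j\le N}\sum_{l\in S}q_\chi(X_j,\bar Y_l)$, where
$$q_x(z,y)=w(z,x)\int_0^th(t-s)f'(u(s,z))R(s,z;y)\,ds-\mathcal AR(t,x;y).$$
This kernel is bounded by $Cn(y)$ and is centred in each of $z$ and $y$.

At most $3N$ terms have $j=l$ or, when $\chi=X_i$, have $i\in\{j,l\}$. Any two of the other terms are orthogonal unless they have the same index set $\{j,l\}$. So the double sum has $L^2$ norm $O(N)$, and (9) follows. ∎

Apply (9) with $(F,S)=(U^J,J)$. It shows that $U^J+R_J$ solves the equation of $V$, up to an additive error bounded by the right side of (9). With $(F,S)=(u,J^c)$, it shows in the same way that $u+R_{J^c}$ approximately solves the equation of $U^J$. Lemma 6(c) and the bound on $V-U^J$ therefore give
$$\|V-U^J-R_J\|_2\le C\varepsilon\sqrt k/N,\qquad\|V-u-R_{J^c}\|_2\le C\varepsilon N^{-1/2}.\tag{10}$$

### Step 3: expansion of the likelihood

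Put $\tilde Z_i(dt)=\bar Z_i(dt)-\lambda(t,X_i)dt$, and define
$$M_t=\sum_{i\in J}\int_0^t\Big(\frac{f(V)}{\lambda}-1\Big)(s,X_i)\,\tilde Z_i(ds),\qquad L=1+\int L_-\,dM,\qquad Q=\int M_-\,dM.$$
Given $\mathcal G$, the field $U$ is a nonanticipating functional of $(Z_i)_{i\in J}$, and $V$ is the same functional of $(\bar Z_i)_{i\in J}$. Neither process explodes, and $\lambda>0$. The likelihood formula [Ja] therefore gives
$$\frac{dP_{N,k}}{dP^{\otimes k}}(\bar Y_J)=\mathbb E[L_T\mid\bar Y_J],\qquad\mathbb EL_T=1.$$

The bound on $V-u$ gives $\|\langle M\rangle_T\|_{L^p}\le C_p\alpha$ for every $p$. Kunita's inequality gives $\mathbb E\sup_tM_t^4\le C$, and hence $\mathbb EQ_T^2\le C$. We claim that $r=L-1-M-Q$ satisfies
$$\mathbb E|r_T|\le C\alpha^{5/4}.\tag{11}$$

Put $\delta=\alpha^{5/6}$. We may assume $\delta\le1/16$, since otherwise (11) is trivial. Let $\tau=T\wedge\inf\{t:\langle M\rangle_t\ge\delta\}$. The process $\langle M\rangle$ is continuous, so Doob's inequality gives
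$$\Big\|\sup_{t\le\tau}\Big|\int_0^tH_-\,dM\Big|\Big\|_{L^2}\le2\sqrt\delta\,\Big\|\sup_{t\le\tau}|H_t|\Big\|_{L^2}.$$
The series of iterated integrals of $M$ therefore converges to $L$ on $[0,\tau]$, and
$$\|r_\tau\|_{L^2}\le\sum_{j\ge3}(2\sqrt\delta)^j\le16\alpha^{5/4}.$$

By Markov's inequality, $\mathbb P(\tau<T)\le C(\alpha/\delta)^{15}=C\alpha^{5/2}$. We also have $\mathbb Er_T=0$ and $r_T\ge-1-|M_T|-|Q_T|$. Hence
$$\mathbb E|r_T|=2\,\mathbb E\max(-r_T,0)\le2\|r_\tau\|_{L^2}+C\,\mathbb P(\tau<T)^{1/2},$$
which proves (11).

In the next two steps, $O(\cdot)$ refers to the $L^1$ norm.

### Step 4: the first-order term

For a field $F$, put
$$\mathcal M[F]_t=\sum_{i\in J}\int_0^t(\gamma F)(s,X_i)\,\tilde Z_i(ds).$$
Then $\|\mathcal M[F]_T\|_{L^2}\le C\sqrt k\,\|F\|_2$. Taylor's formula gives
$$\|M_T-\mathcal M[V-u]_T\|_{L^2}\le C\sqrt k\,\|V-u\|_4^2\le C\sqrt k/N.\tag{12}$$
By the first bound in (10),
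$$M_T=\mathcal M[U^J-u]_T+\mathcal M[R_J]_T+O(\varepsilon\alpha).$$

The field $U^J$ is independent of $\bar Y_J$. So the first term has conditional expectation $\mathcal M[\mathbb EU^J-u]_T$, which is $O(\sqrt k/N)$ by (8).

The second term equals $N^{-1}\sum_{i,j\in J}B(\bar Y_i,\bar Y_j)$. Its diagonal entries are i.i.d. and square integrable. They are centred, being compensated integrals of predictable processes. They therefore contribute $O(\sqrt k/N)$, and
$$\mathbb E[M_T\mid\bar Y_J]=\frac1N\sum_{i<j\le k}(B+B^*)(\bar Y_i,\bar Y_j)+O(\varepsilon\alpha).\tag{13}$$

### Step 5: the second-order term

Let $M'=\mathcal M[R_{J^c}]$. By (10) and (12), $\|M_T-M'_T\|_{L^2}\le C\varepsilon\sqrt\alpha$. Both $M_T$ and $M'_T$ have $L^2$ norm at most $C\sqrt\alpha$. The Cauchy–Schwarz and Kunita–Watanabe inequalities give
$$2Q_T=M_T^2-[M]_T=(M'_T)^2-[M']_T+O(\varepsilon\alpha).$$

Here $M'_T=N^{-1}\sum_{l\notin J}\sum_{i\in J}B(\bar Y_i,\bar Y_l)$. Given $\bar Y_J$, the contributions of different $l$ are independent and centred. Hence
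$$\mathbb E\big[(M'_T)^2-[M']_T\,\big|\,\bar Y_J\big]=\frac{N-k}{N^2}\Big(\sum_{i,j\in J}BB^*(\bar Y_i,\bar Y_j)-\sum_{i\in J}b(\bar Y_i)\Big),$$
where
$$b(x,\eta)=\int_0^T\gamma(t,x)^2\int R(t,x;y)^2P(dy)\,\eta(dt).$$

The variables $BB^*(\bar Y_i,\bar Y_i)-b(\bar Y_i)$ are i.i.d., square integrable, and centred by the Poisson isometry. They contribute $O(\sqrt k/N)$. The off-diagonal sum has $L^2$ norm $O(k)$, so replacing $N-k$ by $N$ costs $O(\alpha^2)$. Thus
$$\mathbb E[Q_T\mid\bar Y_J]=\frac1N\sum_{i<j\le k}BB^*(\bar Y_i,\bar Y_j)+O(\varepsilon\alpha).\tag{14}$$

### Step 6: conclusion

Equations (11), (13) and (14) prove (2). The limit theorem for degenerate U-statistics [Se, §5.5.2] gives
$$\frac2k\sum_{i<j\le k}K(\bar Y_i,\bar Y_j)\ \Longrightarrow\ \sum_n\kappa_n(G_n^2-1).$$
The left side is bounded in $L^2$, so its first absolute moment converges as well. Total variation is half the $L^1$ distance between densities, and (3) follows.

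Suppose $c_*>0$. Then there are $k_1$ and $\alpha_0\in(0,1)$ such that $d_{TV}(P_{N,k},P^{\otimes k})\ge c_*k/(2N)$ whenever $k_1\le k\le\alpha_0N$.

Put $k_0=2k_1/\alpha_0$. The distance is nondecreasing in $k$. If $k_0\le k\le N$ and $k>\alpha_0N$, comparison with $\lfloor\alpha_0N\rfloor$ neurons bounds it below by $c_*\alpha_0/4$. This gives the lower bound $ck/N$ for all $k_0\le k\le N$. The upper bound is Theorem 3(b). ∎
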